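# A short stationary proof of the Anker–Germain–Léger spectral projector theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $L^2\to L^p$ bounds of Anker, Germain and Léger for spectral projectors on thin windows on convex cocompact hyperbolic surfaces. It includes the dependence on $p$ and the optimality on the hyperbolic plane. One resolvent identity replaces the Schrödinger equation and its dispersive, Strichartz and smoothing estimates. We also obtain the exact order of the norm on the plane, uniformly in the frequency, the window width and $p$.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a geometrically finite hyperbolic surface, and let $\delta$ be the exponent of convergence of $\Gamma$. Let $\Delta\ge0$ be the Laplacian and put $H=\Delta-\frac14$. Throughout,
$$0<\eta\le1\le\lambda,\qquad 2<p\le\infty,$$
and
$$P=\mathbf 1_{[(\lambda-\eta)^2,\,(\lambda+\eta)^2]}(H),\qquad \theta=1-\frac2p,\qquad \gamma(p)=\max\Big\{\frac12-\frac2p,\ \frac14-\frac1{2p}\Big\}.$$
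Thus $P$ is the projector $P_{\lambda,\eta}$ of [AGL]. We write $\|\cdot\|_{q\to p}$ for the $L^q\to L^p$ operator norm.

**Theorem.**

**(A)** *If $\delta<\frac12$, then, with $C$ depending only on $X$,*
$$\|P\|_{2\to p}\le C\,\lambda^{\gamma(p)}\Big(\frac{\eta}{\eta+\theta}\Big)^{1/2}.$$

**(B)** *If $X$ has infinite area and no cusps, then for all $\varepsilon,M>0$,*
$$\|P\|_{2\to p}\le C_{X,p,\varepsilon,M}\,\lambda^{\gamma(p)+\varepsilon}\eta^{1/2}\qquad\text{whenever }\eta\ge\lambda^{-M}.$$

**(C)** *If $X=\mathbb H$, then, with an absolute constant $c>0$,*
$$\|P\|_{2\to p}\ge c\,\lambda^{\gamma(p)}\Big(\frac{\eta}{\eta+\theta}\Big)^{1/2}.$$

This contains all of [AGL, Theorem 1.1]. Part (B) is its first assertion. Since $1/\theta=1+2/(p-2)$, part (A) gives its second,
$$\|P\|_{2\to p}\lesssim\big(1+(p-2)^{-1/2}\big)\lambda^{\gamma(p)}\eta^{1/2}.$$
By (C), this bound is optimal on $\mathbb H$ for each fixed $p$, and it is optimal uniformly in $p$ when $\eta\le\theta$.

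### Previous results

The exponent $\gamma(p)$ is Sogge's [So]. On $\mathbb H$, the bound $C_p\lambda^{\gamma(p)}\eta^{1/2}$ is due to S. Huang and Sogge [HS] in the Stein–Tomas range and to Chen and Hassell [CH] for all $p>2$. Germain and Léger [GL] found the dependence on $p$. Han [Ha] treated $\delta<\frac12$ with a constant depending on $p$.

Part (B) was first proved in [AGL]. That proof writes the projector as an integral of Schrödinger propagators and applies Duhamel's formula in the funnels. Besides the resolvent bound of Bourgain and Dyatlov [BD], it uses:

- refined dispersive and Strichartz estimates, and the Kunze–Stein phenomenon;
- local and $L^p$ smoothing estimates, and the Christ–Kiselev lemma;
- a commutator lemma and an $L^q$ multiplier theorem;
- an extension of Sogge's theorem to manifolds of bounded geometry.

The strongest known result is due to X. Huang, Sogge, Tao and Zhang [HSTZ]. For large $\lambda$ they remove both the factor $\lambda^\varepsilon$ and the restriction on $\eta$ in (B), and they allow variable curvature. See [Wa, Zh] for extensions. Their proof also uses the Schrödinger equation and local smoothing, together with logarithmic-scale estimates obtained by bilinear methods. We do not reprove their stronger result.

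### What is new

The main contribution is the proof.

1. **Part (B) follows directly from (A) and [BD].** Let $u=Pu$ and $E=(\lambda+i\eta)^2$. Let $\zeta$ be a cutoff supported where $X$ agrees with a plane or cylinder $Y$. Then
$$\zeta u=(H_Y-E)^{-1}\big(\zeta(H-E)u+[\Delta,\zeta]u\big).$$
Part (A) and the spectral theorem bound the resolvent on $Y$, and [BD] bounds the commutator. The same argument handles the compact core and the funnels. None of the tools in the list above is needed.

2. **Part (A) needs no oscillatory integral estimates.** Its kernel bounds follow from an elementary inequality for half-derivatives (Lemma 1).

3. **One family of test functions proves (C) for all parameters.** The Knapp example in [AGL] assumes $\eta\lesssim1/\log\lambda\lesssim p-2$.

Several ingredients have precedents. Cylinders serve as model ends in [AGL], and stationary gluing is standard in scattering theory (see [Bo, DV]). For the passage from projector bounds to resolvent bounds, see [BSSY, Cu]. Half-localized resolvent estimates on a model surface appear within the time-dependent argument of [HSTZ]. The separation of short and long times goes back to Bérard [Bé]. Our analytic family at $p=6$ is a damped form of Stein's [St], and our test functions are versions of the radial and Knapp examples in [GL, AGL].

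## 2. Quoted results

We use the Riesz–Thorin and Stein interpolation theorems [SW, Ch. V] and three classical facts.

**(F1) Geometry** [Bo, Ch. 2], [Su]. Suppose $X\neq\mathbb H$ has infinite area and no cusps. Then $\Gamma$ acts cocompactly on the convex hull of its limit set. Moreover, $X$ is the union of a compact set and finitely many disjoint funnels, each isometric to half of a hyperbolic cylinder. The plane and the hyperbolic cylinders have $\delta=0$. If $\delta<\frac12$, then $X$ has infinite area and no cusps, and $H\ge0$.

**(F2) The wave kernel** [LP]. On $\mathbb H$, for $t>0$, the kernel of $\sin(t\sqrt H)/\sqrt H$ at distance $r$ is
$$\frac{1}{2\sqrt2\,\pi}\,\frac{\mathbf 1_{r<t}}{\sqrt{\cosh t-\cosh r}}.$$
The kernel on $X$ is obtained by summing over $\Gamma$.

**(F3) Plancherel's theorem on $\mathbb H$** [He, Introduction, Theorem 4.2]. Use polar coordinates $(r,\phi)$, with area element $\sinh r\,dr\,d\phi$. Let $a$ be bounded and compactly supported in $(0,\infty)\times\mathbb R/2\pi\mathbb Z$. Then
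$$u(r,\phi)=\iint a(\mu,b)\,\big(\cosh r+\sinh r\cos(\phi-b)\big)^{-\frac12-i\mu}\,db\,d\mu$$
satisfies
$$\|u\|_2^2=\mathrm{const}\iint\frac{|a(\mu,b)|^2}{\mu\tanh\pi\mu}\,db\,d\mu,$$
and $m(\sqrt H)$ acts by multiplying $a$ by $m(\mu)$.

For (B) we also quote the local $L^2$ estimate on which [AGL] relies.

**(BD)** [BD, Theorem 2]. Let $X$ have infinite area and no cusps. For each $\varepsilon>0$ there is $\lambda_0$ such that, for every $\chi\in C_c^\infty(X)$,
$$\big\|\chi\,(H-(\lambda+i\eta)^2)^{-1}\chi\big\|_{2\to2}\le C_{\chi,\varepsilon}\,\lambda^{-1+\varepsilon}\qquad(\lambda\ge\lambda_0,\ 0<\eta\le1).$$

We quote no $L^p$ estimate for projectors or resolvents, and no result of [AGL].

## 3. Proof of (A)

In this section, implicit constants depend only on $X$. Put $D=\sqrt H$ and fix $s\in(\delta,\frac12)$. Then
$$\#\{\sigma\in\Gamma:\ d(z,\sigma z')\le R\}\lesssim e^{sR}\qquad\text{uniformly in }z,z'\in\mathbb H,\ R\ge 0.\tag{1}$$
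This is obvious for trivial $\Gamma$. Otherwise, the nearest-point projection onto the convex hull of the limit set is $1$-Lipschitz and commutes with $\Gamma$, so we may assume that $z,z'$ lie in the hull. By (F1) we may then move each of them by an element of $\Gamma$ to within a fixed distance $B$ of a base point $o$. The count is now at most $e^{s(R+2B)}\sum_\sigma e^{-s\,d(o,\sigma o)}$, and the series converges.

### 3.1. Kernels are half-derivatives

For $g\in C_c^\infty(\mathbb R)$, let $\hat g(\xi)=\int g(t)e^{-it\xi}\,dt$ and
$$T[g]=\int_{\mathbb R}g(t)e^{i\lambda t}\cos(tD)\,dt=\tfrac12\big(\hat g(D-\lambda)+\hat g(-D-\lambda)\big).$$
The spectral theorem gives
$$\|T[g]\|_{2\to2}\le\|\hat g\|_\infty.\tag{2}$$

Define a smooth even function $h$, and a function $F\in C_c^1([0,\infty))$, by
$$h(t)=g(t)e^{i\lambda t}+g(-t)e^{-i\lambda t}=F(\cosh t-1).$$
Thus $F'(\cosh t-1)=h'(t)/\sinh t$. Integration by parts gives
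$$T[g]=-\int_0^\infty h'(t)\,\frac{\sin tD}{D}\,dt.$$
By (F2), the corresponding kernel on $\mathbb H$ is a constant multiple of $K(\cosh r-1)$, where
$$K(x)=\int_0^\infty F'(x+y)\,y^{-1/2}\,dy,\qquad x\ge0.$$
If $g$ is supported in $[-R,R]$, this kernel vanishes for $r>R$. Summing over $\Gamma$ and using (1), we get
$$\|T[g]\|_{1\to\infty}\lesssim e^{sR}\|K\|_\infty.\tag{3}$$

**Lemma 1.**

(i) $\|K\|_\infty\lesssim\|F\|_\infty^{1/2}\|F'\|_\infty^{1/2}$.

(ii) *If $|F(x)|\le(x+\lambda^{-2})^{1/4}$ and $|F'(x)|\le\lambda(x+\lambda^{-2})^{-1/4}$ for all $x\ge0$, then $\|K\|_\infty\lesssim\lambda^{1/2}$.*

*Proof.* Split the integral at $y=\ell$ and integrate by parts on $[\ell,\infty)$:
$$|K(x)|\le2\ell^{1/2}\sup_{[x,\infty)}|F'|+\ell^{-1/2}|F(x+\ell)|+\frac12\int_\ell^\infty|F(x+y)|\,y^{-3/2}\,dy.$$
For (i), take $\ell=\|F\|_\infty/\|F'\|_\infty$.

For (ii), put $\rho=x+\lambda^{-2}$ and take $\ell=\rho^{1/2}/\lambda\ge\lambda^{-2}$. Since $|F(x+y)|\le\rho^{1/4}+y^{1/4}$,
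$$|K(x)|\lesssim\ell^{1/2}\lambda\rho^{-1/4}+\ell^{-1/2}\rho^{1/4}+\ell^{-1/4}\le3\lambda^{1/2}.\qquad\square$$

### 3.2. One unit of time

**Lemma 2.** *Let $k\in\mathbb Z$ and $g\in C_c^\infty\big((k-\frac34,k+\frac34)\big)$, with $\|g\|_{C^2}\le1$. Then*
$$\|T[g]\|_{p'\to p}\lesssim\lambda^{2\gamma(p)}e^{-(\frac12-s)\theta|k|}.$$

*Proof.* By (2), $\|T[g]\|_{2\to2}\lesssim1$.

*The case $k\ne0$.* On the support of $h$ we have $|\sinh t|\gtrsim e^{|k|}$. Hence $|F|\lesssim1$ and $|F'|\lesssim\lambda e^{-|k|}$. Lemma 1(i) and (3) give
$$\|T[g]\|_{1\to\infty}\lesssim\lambda^{1/2}e^{-(\frac12-s)|k|}.$$
The claim follows by Riesz–Thorin, since $\theta/2\le2\gamma(p)$.

*The case $k=0$.* The exponent $\gamma(p)$ vanishes at $p=2$ and is affine in $1/p$ on $[2,6]$ and on $[6,\infty]$. By Riesz–Thorin it suffices to treat $p=\infty$ and $p=6$. Since $h'(0)=0$ and $\sinh t\ge t$, we have for $t>0$
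$$|F'(\cosh t-1)|\le\min\Big\{\frac{|h'(t)|}{t},\ \sup_{[0,t]}|h''|\Big\}.\tag{4}$$
In particular $|F|\lesssim1$ and $|F'|\lesssim\lambda^2$. Lemma 1(i) and (3) give $\|T[g]\|_{1\to\infty}\lesssim\lambda$, which is the case $p=\infty$.

For $p=6$, consider
$$g_\alpha(t)=(\lambda^{-1}-it)^{-\alpha}g(t),\qquad-\tfrac12\le\operatorname{Re}\alpha\le1,$$
with the principal branch. The family $T[g_\alpha]$ is analytic in $\alpha$. By (2), its $L^2$ operator norm grows at most exponentially in $\tau=\operatorname{Im}\alpha$, so Stein's interpolation theorem applies.

On the line $\operatorname{Re}\alpha=1$, Euler's integral gives
$$(\lambda^{-1}-it)^{-\alpha}=c_\alpha\int_0^\infty\xi^{i\tau}e^{-\xi/\lambda}e^{it\xi}\,d\xi,\qquad|c_\alpha|^2=\frac{\sinh\pi\tau}{\pi\tau},$$
where $c_\alpha$ is the reciprocal of the gamma function at $\alpha$. So $\hat g_\alpha$ is the convolution of $\hat g$ with a function bounded by $|c_\alpha|$. Since $|\hat g(\xi)|\lesssim(1+\xi^2)^{-1}$, (2) yields
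$$\|T[g_\alpha]\|_{2\to2}\le|c_\alpha|\,\|\hat g\|_1\lesssim e^{2|\tau|}.$$

On the line $\operatorname{Re}\alpha=-\frac12$, let $h$ and $F$ be the functions attached to $g_\alpha$, and put $w(t)=(t^2+\lambda^{-2})^{1/2}$. Since $1/w\le\lambda$,
$$|h^{(j)}|\lesssim e^{2|\tau|}\lambda^jw^{1/2}\qquad(j=0,1,2).$$
The function $w$ increases on $[0,\infty)$, and $\min(1/t,\lambda)\lesssim1/w$. So (4) gives, at $x=\cosh t-1$,
$$|F(x)|\lesssim e^{2|\tau|}w^{1/2},\qquad|F'(x)|\lesssim e^{2|\tau|}\lambda w^{-1/2}.$$
On the support of $h$ we have $w^2\asymp x+\lambda^{-2}$. Lemma 1(ii) and (3) therefore give
$$\|T[g_\alpha]\|_{1\to\infty}\lesssim e^{2|\tau|}\lambda^{1/2}.$$

Interpolating at $\alpha=0=\frac13\cdot1+\frac23\cdot(-\frac12)$, we obtain $\|T[g]\|_{6/5\to6}\lesssim\lambda^{1/3}=\lambda^{2\gamma(6)}$. $\square$

### 3.3. Summation

Fix $G\in C_c^\infty((-1,1))$ with $\hat G\ge\mathbf 1_{[-1,1]}$. For example, take a large multiple of $\psi*\psi$, where $\psi\ge0$ is an even bump function supported in $(-\frac12,\frac12)$. Then $P\le2\eta\,T[G(\eta\,\cdot)]$ as quadratic forms. Since $\|Pf\|_2^2=\langle Pf,f\rangle$, duality gives
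$$\|P\|_{2\to p}^2=\|P\|_{p'\to2}^2\le2\eta\,\|T[G(\eta\,\cdot)]\|_{p'\to p}.$$

Fix $\beta\in C_c^\infty((-\frac34,\frac34))$ with $\sum_k\beta(t-k)=1$. The functions $\beta(t-k)G(\eta t)$ are uniformly bounded in $C^2$ and vanish for $|k|>2/\eta$. By Lemma 2,
$$\|P\|_{2\to p}^2\lesssim\eta\,\lambda^{2\gamma(p)}\sum_{|k|\le2/\eta}e^{-(\frac12-s)\theta|k|}\lesssim\eta\,\lambda^{2\gamma(p)}\min\Big\{\frac1\eta,\frac1\theta\Big\}.$$
This proves (A). $\blacksquare$

## 4. Proof of (B)

By (A), we may assume $\delta\ge\frac12$. In this section $\eta\ge\lambda^{-M}$. Implicit constants may depend on the surfaces, the cutoffs, the exponents, $\varepsilon$ and $M$, but not on $\lambda$ or $\eta$. Put $E=(\lambda+i\eta)^2$, so that
$$|\mu^2-E|\asymp(|\mu-\lambda|+\eta)(\mu+\lambda)\qquad(\mu\ge0).\tag{5}$$
In particular,
$$\|(H-E)u\|_2\lesssim\lambda\eta\,\|u\|_2\qquad\text{if }u=Pu.\tag{6}$$
Such functions $u$ are smooth, by elliptic regularity.

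### 4.1. The resolvent on a model surface

**Lemma 3.** *Let $Y$ be $\mathbb H$ or a hyperbolic cylinder, let $R_Y=(H_Y-E)^{-1}$, and let $2<q<\infty$. Then*
$$\|R_Y\|_{2\to p}\lesssim\lambda^{\gamma(p)-1}\eta^{-1/2},\qquad\|R_Y\|_{q'\to p}\lesssim\lambda^{\gamma(p)+\gamma(q)-1}\log(2\lambda/\eta).$$

*Proof.* Write $D=\sqrt{H_Y}$. For $f\in L^2(Y)$ with $\|f\|_{p'}\le1$, let $\nu(I)=\|\mathbf 1_I(D)f\|_2^2$ be its spectral measure. By (A) and duality,
$$\nu([\mu-\tau,\mu+\tau])\lesssim\mu^{2\gamma(p)}\tau\qquad\text{for all }0<\tau\le1\le\mu.$$
Hence $\nu([0,1])\lesssim1$, and $d\nu\lesssim\mu^{2\gamma(p)}d\mu$ on $(1,\infty)$. For every bounded Borel function $m$, it follows that
$$\|m(D)\|_{2\to p}^2=\|m(D)\|_{p'\to2}^2\lesssim\sup_{[0,1]}|m|^2+\int_1^\infty|m(\mu)|^2\mu^{2\gamma(p)}\,d\mu.\tag{7}$$

Now take $m(\mu)=(\mu^2-E)^{-1}$. By (5), $|m|\lesssim\lambda^{-2}$ on $[0,1]$; when $\lambda\le2$ this uses $\eta\ge2^{-M}$. Also $\mu^{2\gamma(p)}(\mu+\lambda)^{-2}\le\lambda^{2\gamma(p)-2}$. So (7) gives
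$$\|R_Y\|_{2\to p}^2\lesssim\lambda^{-4}+\lambda^{2\gamma(p)-2}\int_{\mathbb R}\frac{d\mu}{(|\mu-\lambda|+\eta)^2}\lesssim\lambda^{2\gamma(p)-2}\eta^{-1}.$$

For the second bound, factor $m=m_1m_2$ with $m_1=|m|^{1/2}(1+\mu)^{(\gamma(q)-\gamma(p))/2}$. Both factors are bounded. Apply (7) to $m_1$ with exponent $p$, and to $m_2$ with exponent $q$. With $a=\gamma(p)+\gamma(q)<1$, this gives
$$\|R_Y\|_{q'\to p}\le\|m_1(D)\|_{2\to p}\|m_2(D)\|_{q'\to2}\lesssim\lambda^{-2}+\int_1^\infty\frac{\mu^a\,d\mu}{(|\mu-\lambda|+\eta)(\mu+\lambda)}.$$
The range $\mu\le2\lambda$ contributes $O(\lambda^{a-1}\log(2\lambda/\eta))$, and the range $\mu\ge2\lambda$ contributes $O(\lambda^{a-1})$. $\square$

### 4.2. Mass on compact sets

**Lemma 4.** *If $u=Pu$ and $\chi\in C_c^\infty(X)$ is real, then*
$$\|\chi u\|_2+\lambda^{-1}\|\chi\nabla u\|_2\lesssim\lambda^\varepsilon\eta^{1/2}\|u\|_2.$$

*Proof.* Let $R=(H-E)^{-1}$. The resolvent identity gives $R-R^*=4i\lambda\eta\,RR^*$. For $\lambda\ge\lambda_0$, (BD) therefore gives
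$$\|\chi R\|_{2\to2}^2=\|\chi RR^*\chi\|_{2\to2}\le\frac{\|\chi R\chi\|_{2\to2}}{2\lambda\eta}\lesssim\lambda^{\varepsilon-2}\eta^{-1}.$$
Since $\chi u=\chi R(H-E)u$, the bound on $\chi u$ follows from (6). For $\lambda<\lambda_0$ this bound is trivial, because $\eta\ge\lambda_0^{-M}$.

For the gradient, integration by parts gives
$$\|\chi\nabla u\|_2^2=\operatorname{Re}\langle\chi\Delta u,\chi u\rangle-\frac12\int_X|u|^2\,\Delta(\chi^2).$$
The function $\Delta u$ is also in the range of $P$, and $\|\Delta u\|_2\lesssim\lambda^2\|u\|_2$. Apply the bound just proved to $u$ and to $\Delta u$, with a cutoff equal to $1$ on $\operatorname{supp}\chi$. It shows that the right side is $O(\lambda^{2+2\varepsilon}\eta\|u\|_2^2)$. $\square$

### 4.3. Gluing

In each funnel take a smooth cutoff that vanishes near the boundary geodesic and equals $1$ far from it, and extend it by zero. One minus the sum of these cutoffs has compact support. Split it into finitely many smooth functions supported in embedded hyperbolic discs. We obtain a finite partition of unity $1=\sum_j\zeta_j$ with two properties:

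- $\zeta_j$ is bounded and $\nabla\zeta_j$ has compact support;
- $\zeta_j$ is supported in a disc or funnel, which we identify with a subset of a model surface $Y_j$, either $\mathbb H$ or a hyperbolic cylinder.

Fix $\zeta=\zeta_j$ and $Y=Y_j$. Choose $q\in(2,\infty)$ with $\gamma(q)\le\varepsilon$. Let $u=Pu$ with $\|u\|_2=1$. The function
$$[\Delta,\zeta]u=(\Delta\zeta)u-2\nabla\zeta\cdot\nabla u$$
is supported in a fixed compact set. By Hölder's inequality and Lemma 4,
$$\|[\Delta,\zeta]u\|_{q'}\lesssim\|[\Delta,\zeta]u\|_2\lesssim\lambda^{1+\varepsilon}\eta^{1/2}.\tag{8}$$

Extend $\zeta u$ by zero to $Y$. It lies in $L^2(Y)$, and so does
$$(H_Y-E)(\zeta u)=\zeta(H-E)u+[\Delta,\zeta]u.$$
Since $Y$ is complete, $\zeta u$ belongs to the domain of $H_Y$. Therefore
$$\zeta u=R_Y\big(\zeta(H-E)u\big)+R_Y\big([\Delta,\zeta]u\big).$$
By Lemma 3, (6) and (8),
$$\|\zeta u\|_p\lesssim\lambda^{\gamma(p)-1}\eta^{-1/2}\cdot\lambda\eta+\lambda^{\gamma(p)+\varepsilon-1}\log(2\lambda/\eta)\cdot\lambda^{1+\varepsilon}\eta^{1/2}.$$
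As $\eta\ge\lambda^{-M}$, the logarithm is $O(\lambda^\varepsilon)$. Summing over $j$ gives $\|u\|_p\lesssim\lambda^{\gamma(p)+3\varepsilon}\eta^{1/2}$. Since $\varepsilon$ is arbitrary, this proves (B). $\blacksquare$

**Remark.** The only consequence of (BD) that we used is $\|\chi P\|_{2\to2}\lesssim\lambda^\varepsilon\eta^{1/2}$. This estimate is necessary for (B): it follows from (B) by Hölder's inequality, with $p$ close to $2$.

## 5. Proof of (C)

In this section, implicit constants are absolute. Let $0<\omega\le\frac14$ and $L>0$ satisfy
$$\eta L\le1,\qquad\theta L\le1,\qquad\lambda\omega^2\min(1,L)\le\tfrac1{16}.\tag{9}$$
Put
$$u(r,\phi)=\int_\lambda^{\lambda+\eta}\!\!\int_{-\omega}^{\omega}Q^{-\frac12-i\mu}\,db\,d\mu,\qquad Q=\cosh r+\sinh r\cos(\phi-b).$$
By (F3), $Pu=u$ and $\|u\|_2\asymp(\eta\omega/\lambda)^{1/2}$.

We claim that the integral has no cancellation on the sector $r\le L$, $|\phi|\le\omega$. There $Q=e^r(1-\kappa)$, where
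$$0\le\kappa=(1-e^{-2r})\sin^2\frac{\phi-b}2\le2\min(1,L)\,\omega^2\le\frac1{8\lambda}.$$
Hence $Q^{-1/2}\ge e^{-r/2}$. Since $\mu\le2\lambda$ and $|\log(1-\kappa)|\le2\kappa$, we also have
$$|\mu\log Q-\lambda r|\le\eta L+4\lambda\kappa\le\tfrac32<\tfrac\pi2.$$
It follows that, on the sector,
$$|u|\ge\operatorname{Re}(e^{i\lambda r}u)\gtrsim\eta\omega\,e^{-r/2}\gtrsim\eta\omega\,e^{-r/p},$$
where the last step uses $\theta L\le1$. Since $\int_0^Le^{-r}\sinh r\,dr\gtrsim L\min(1,L)$, we conclude that
$$\|P\|_{2\to p}\ge\frac{\|u\|_p}{\|u\|_2}\gtrsim(\lambda\eta\omega)^{1/2}\big(\omega L\min(1,L)\big)^{1/p}.\tag{10}$$

*If $p\ge6$,* take $\omega=\frac14$ and $L=1/\lambda$. Then (9) holds, and (10) gives $\|P\|_{2\to p}\gtrsim\lambda^{\frac12-\frac2p}\eta^{1/2}$. This proves (C) in this range, since $\theta\ge\frac23$.

*If $2<p\le6$,* take $\omega=\frac14\lambda^{-1/2}$ and $L=1/(\eta+\theta)\ge\frac12$. Again (9) holds. Moreover,
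$$L^{1/p}=L^{1/2}L^{-\theta/2}\ge L^{1/2}e^{-\theta L/2}\gtrsim L^{1/2}.$$
So (10) gives
$$\|P\|_{2\to p}\gtrsim\lambda^{\frac14-\frac1{2p}}\Big(\frac\eta{\eta+\theta}\Big)^{1/2}.\qquad\blacksquare$$
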